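\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-proposition}[intro]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\bD}{\mathbf D}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
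\newcommand{\DB}{\underline{\Omega}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcdef}{lcdef}

\begin{document}

\title{The optimal generic vanishing index of Du Bois complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of Vo's generic vanishing theorems for the Du Bois complexes, their duals, and the intersection Du Bois complexes of a projective variety mapping to an abelian variety. Generic vanishing in all form degrees $\ge p$ is equivalent to a vanishing of higher direct images, and to a condition on the fibers. In a single degree $p$, we compute the index by means of a Chen--Jiang decomposition for $p$-forms. The answer is local when the image contains no translate of a nonzero abelian subvariety, and we show that it is not local in general.
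\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generic vanishing theorems bound the size of the set of topologically trivial line bundles for which a given cohomology group is nonzero. Throughout, $a\colon X\to A$ is a morphism from an irreducible complex projective variety of dimension $n$ to an abelian variety, $\hA=\Pic^0(A)$, and $d_Z$ is the dimension of a variety $Z$. For $F\in D^b_{coh}(X)$ put
\[
V^i(F)\coloneqq\{L\in\hA\mid H^i(X,F\otimes a^*L)\ne0\},\qquad
\gv(F)\coloneqq\max_{i\in\ZZ}\{i-\codim V^i(F)\}.
\]
We call $\gv(F)$ the \emph{generic vanishing index}. In the usual terminology, $F$ is $GV_{-k}$ exactly when $k\ge\gv(F)$. For smooth $X$, Green and Lazarsfeld \cite{GL87} proved $\gv(\omega_X)\le n-d_{a(X)}$. Popa and Schnell \cite{PS13} proved $\gv(\Omega_X^p)\le n-p+\delta(a)$, with equality for at least one $p$, where $\delta(a)$ is the semismallness defect.

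Hacon and Kov\'acs \cite{HK15} showed that the first bound fails for singular $X$, and Shibata \cite{Shi16} gave a bound for log canonical pairs in terms of their centers. Arbitrary singularities were treated by Vo \cite{Vo24}, who considered three replacements for $\Omega^p_X$. They are the Du Bois complex $\DB_X^p$, the intersection Du Bois complex $I\DB_X^p$, and the Grothendieck dual $D\DB_X^p\coloneqq\DD_X(\DB_X^{n-p})[-n]$. His main theorems are the inequalities
\begin{gather}
\gv(\DB_X^n)\le n-d_{a(X)},\quad \gv(\DB_X^p)\le n-p+\delta(a),\quad \gv(I\DB_X^p)\le n-p+\delta_s(a),\label{vo1}\\
\begin{gathered}
\gv(D\DB_X^n)\le\max\{n-d_{a(X)},\ d_F(a)+\lcdef(X)\},\\
\gv(D\DB_X^p)\le n-p+\delta_s(a)+\lcdef(X).
\end{gathered}\label{vo2}
\end{gather}
Here $\lcdef(X)$ is the local cohomological defect. If $X=\bigsqcup X_\alpha$ is the minimal Whitney stratification, then $\delta_s(a)=\max_\alpha\delta(a|_{X_\alpha})$, and $d_F(a)$ is the maximum of $d_{X_\alpha}-d_{a(X_\alpha)}$ over the singular strata. More recently, Yun \cite{Yun26} proved linearity and codimension bounds for the Dolbeault support loci of arbitrary mixed Hodge modules; these loci combine all values of $p$. For a given $0<p<n$ we know of no formula for the index in the literature, even when $X$ is smooth.

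In this article we replace \eqref{vo1} and \eqref{vo2} by equalities. To treat the three families together, let $(E^p,K)$ be one of the pairs
\[
(\DB_X^p,\ \QQ_X^H),\qquad (I\DB_X^p,\ \IC_X\QQ^H[-n]),\qquad (D\DB_X^p,\ \bD_X(\QQ_X^H)(-n)[-2n]).
\]
In each case $K$ is a complex of mixed Hodge modules and $E^p=G^p(K)[p]$, where $G^p\coloneqq\gr^F_{-p}\DR$. On a fiber $X_y=a^{-1}(y)$, the groups $H^j(X_y,K)$ are mixed Hodge structures. For $0\le p\le n$ we define the \emph{truncated semismallness defect}
\[
\delta_p(a)\coloneqq\max\{2d_W-d_{a(W)}-n\mid W\subseteq X\text{ an irreducible subvariety},\ d_W\ge p\}.
\]
It is nonincreasing in $p$, with $\delta_0(a)=\delta(a)$ and $\delta_n(a)=n-d_{a(X)}$.

\begin{intro-theorem}\label{thmA}
For $0\le p\le n$ and $m\in\ZZ$, the following are equivalent.
\begin{enumerate}
\item $E^k$ is $GV_{k-n-m}$ for all $k\ge p$.
\item $R^qa_*E^k=0$ whenever $k\ge p$ and $k+q>n+m$.
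\item For every irreducible subvariety $Z\subseteq A$ and general $y\in Z$, we have $F^{p-d_Z}H^j(X_y,K)=0$ whenever $j+d_Z>n+m$.
\end{enumerate}
For the Du Bois complexes $E^k=\DB_X^k$, these conditions hold if and only if $m\ge\delta_p(a)$.
\end{intro-theorem}

Thus the first two bounds in \eqref{vo1} are the end points of a family of statements, each of which is optimal for every $X$ and $a$. If $X$ is Cohen--Macaulay and Du Bois, the case $p=n$ says that $\gv(\omega_X)$ is the largest $q$ with $R^qa_*\omega_X\ne0$. So the obstruction used by Hacon and Kov\'acs is the only one. The proof also sharpens both bounds in \eqref{vo2}; for instance, the term $\lcdef(X)$ can be dropped from the first whenever $X$ is Cohen--Macaulay (Corollary~\ref{cor:numerical}).

Finding the index for a single $p$ is harder, and requires a structure theorem. Let $\pi\colon A\to B$ be a quotient by an abelian subvariety of dimension $r\ge0$. A \emph{block} is an object
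\[
P=\pi^*F\otimes L_0[-k]\in D^b_{coh}(A),
\]
where $L_0\in\hA$ is torsion and $F\in D^b_{coh}(B)$ is indecomposable, with $V^0(F)=\hB$ and $\codim V^i(F)>|i|$ for $i\ne0$. The integers $k(P)\coloneqq k$ and $r(P)\coloneqq r$ depend only on $P$.

Choose a cubical hyperresolution $\varepsilon_\bullet\colon X_\bullet\to X$, viewed as a semi-simplicial smooth projective variety. The objects $C^i=R(a\varepsilon_i)_*\Omega^p_{X_i}$, with the alternating sums of pullback maps, form a bounded complex in the additive category $D^b_{coh}(A)$. Let $C^\bullet_{\min}$ be what remains after splitting off direct summands of the form $[P\xrightarrow{\,\cong\,}P]$ for as long as possible.

\begin{intro-theorem}\label{thmB}
Let $0\le p\le n$.
\begin{enumerate}
\item $Ra_*I\DB_X^p$ is a finite direct sum of blocks $P$, and $\gv(I\DB_X^p)=\max k(P)$.
\item Each $C^i_{\min}$ is a finite direct sum of blocks, and
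\[
\gv(\DB_X^p)=\max\{i+k(P)\},\qquad \gv(D\DB_X^{n-p})=n-\min\{i+k(P)+r(P)\},
\]
where $i$ is arbitrary and $P$ runs over the blocks of $C^i_{\min}$.
\end{enumerate}
\end{intro-theorem}

For $p=n$, the decomposition in (1) is that of Chen--Jiang \cite{CJ18} and Pareschi--Popa--Schnell \cite{PPS17}, where it is induced by a decomposition of Hodge modules. For $p$-forms that mechanism is not enough: a simple Hodge module which is not a pullback can have a graded de Rham piece of Euler characteristic zero (Example~\ref{ex:surface}). We therefore construct the splitting in the derived category of coherent sheaves. Decompositions of this kind fail in mixed situations \cite{BA26}, which is why (2) is phrased in terms of a weight complex, in the spirit of \cite{GS96}.

Theorem~\ref{thmB} needs no hypothesis, but its formulas are global. They become local away from the union $\Sigma$ of all translates of nonzero abelian subvarieties contained in $a(X)$. Write $M^i\coloneqq H^i(a_*K)\in MHM(A)$.

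\begin{intro-theorem}\label{thmC}
For $0\le p\le n$,
\[
\max\{q\mid\supp G^pM^{p+q}\not\subseteq\Sigma\}\ \le\ \gv(E^p)\ \le\ \max\{q\mid G^pM^{p+q}\ne0\}.
\]
Suppose that $\Sigma=\emptyset$, as happens when $A$ is simple and $a$ is not surjective. Then both inequalities are equalities. If moreover all fibers of $a$ have dimension at most $p$, then $\gv(\DB_X^p)=n-p+\delta_p(a)$.
\end{intro-theorem}

No local formula can hold in general. Example~\ref{ex:surface} gives two double covers of an abelian surface with the same local models and different values of $\gv(I\DB^1_X)$.

As a consequence, we extend to all $p$ the theorem of Ein and Lazarsfeld \cite{EL97} that $\chi(\omega_X)>0$ when $X$ is smooth and generically finite over a subvariety of general type of $A$.

\begin{intro-proposition}\label{propD}
Suppose that $a$ is generically finite onto its image and that $a(X)$ is of general type. Then $V^{n-p}(E^p)=\hA$ for all $0\le p\le n$. If $a$ is finite, then
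\[
(-1)^{n-p}\chi(I\DB_X^p)>0\qquad\text{for all }0\le p\le n,
\]
and the same holds for $\DB_X^p$ and $D\DB_X^p$ if in addition $\lcdef(X)=0$.
\end{intro-proposition}

For every subvariety $X\subseteq A$ this gives $\gv(\DB_X^p)=\gv(I\DB_X^p)=\min\{n-p,\kappa(X)\}$, where $\kappa(X)$ is the Kodaira dimension of a resolution (Corollary~\ref{cor:subvariety}).

\section{Preliminaries}

Subvarieties are irreducible and closed. We set $\codim\emptyset=\infty$ and $\max\emptyset=-\infty$. For objects on an abelian variety, $V^i$ and $\gv$ refer to the identity map, so that $\gv(F)=\gv(Ra_*F)$. The category $D^b_{coh}(A)$ has the Krull--Schmidt property, and an endomorphism of an indecomposable object is either nilpotent or invertible.

\subsection{Mixed Hodge modules}\label{sec:mhm}

We use right $\sD$-modules, and refer to \cite{Sai88,Sai90,Sai00} for the following facts. The functor $G^p\colon D^bMHM(Y)\to D^b_{coh}(Y)$ is exact and commutes with proper direct image and \'etale pullback. It satisfies
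\[
G^p\circ\bD\cong\DD\circ G^{-p},\qquad G^p(M(j))=G^{p+j}M,\qquad G^p\QQ_Y^H\cong\DB_Y^p[-p].
\]
The last isomorphism is compatible with pullback of forms between smooth varieties. These formulas, with the definition of $I\DB_X^p$, give $E^p=G^p(K)[p]$. For a single module $M$ on a smooth variety, $G^pM$ has the term $\gr^F_{-p-i}M\otimes\bigwedge^iT_Y$ in degree $-i\le0$. On a singular variety, $F_\bullet M$ refers to an embedding in a smooth one.

An object $M\in D^bMHM(Y)$ is \emph{pure of weight $0$} if each $H^iM$ is pure of weight $i$. Then $M\cong\bigoplus H^iM[-i]$ and each $H^iM$ is semisimple. This property is preserved by proper direct image, \'etale pullback and duality, and it holds for $\QQ_Y^H$ when $Y$ is smooth.

If $V$ is an admissible variation of mixed Hodge structure on a smooth variety $W$, the corresponding module $V[d_W]$ has $F_{-p}=\omega_W\otimes F^{p-d_W}V$. Let $\jmath\colon W\to\overline W$ be a smooth compactification with simple normal crossing boundary $D$. By \cite[Proposition 3.11]{Sai90}, $G^p(\jmath_!V)$ is represented by a complex with terms $\Omega^i_{\overline W}(\log D)\otimes\gr_F^{p-i}\overline V$, where $\overline V$ is a Deligne extension. Hence
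\begin{equation}\label{eq:log}
G^p(\jmath_!V)=0\quad\text{unless}\quad\gr_F^sV\ne0\text{ for some }p-d_W\le s\le p.
\end{equation}

\begin{lemma}\label{lem:pseudo}
Let $N'$ and $N$ be polarizable Hodge modules of weights $k$ and $k+r$ on a smooth projective variety. Let $H$ be a polarizable Hodge structure of weight $r$, and $H\otimes N'\to N$ a morphism. Let $u\colon N'\to N$ be the morphism of filtered $\sD$-modules given by an element of $H^{0,r}$. Then there is a morphism of filtered $\sD$-modules $v\colon N\to N'$ with $uvu=u$.
\end{lemma}

\begin{proof}
For polarizable Hodge modules $N_1,N_2$, let $h(N_1,N_2)$ be the space of morphisms of the underlying perverse sheaves. It is the direct sum, over the strict supports $Z$, of the spaces of flat morphisms between the generic variations of Hodge structure on $Z$. By the theorem of the fixed part \cite[Theorem 7.22]{Sch73}, it carries a Hodge structure compatible with composition, and evaluation is a morphism of variations. By \cite[Theorem 3.21]{Sai90}, evaluation $h(N_1,N_2)\otimes N_1\to N_2$ is then a morphism of Hodge modules. In particular, elements of $F^0h(N_1,N_2)_\CC$ preserve the Hodge filtrations.

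The element $u\in h(N',N)_\CC$ has type $(0,r)$. The underlying complex perverse sheaves are semisimple, so there is $v'\in h(N,N')_\CC$ with $uv'u=u$. Its component $v$ of type $(0,-r)$ satisfies the same equation and lies in $F^0$.
\end{proof}

\subsection{The generic vanishing index}\label{sec:index}

For a distinguished triangle $F'\to F\to F''\xrightarrow{+1}$ we have $\gv(F)\le\max\{\gv(F'),\gv(F'')\}$, with equality for direct sums. Also $\gv(F[-k])=\gv(F)+k$. The next lemma is standard; compare \cite{Hac04,HK15}.

\begin{lemma}\label{lem:mukai}
If $F\in D^b_{coh}(A)$ and $\gv(F)\le m$, then $\cH^iF=0$ for $i>m$. In particular, $F=0$ if all $V^i(F)$ are empty.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Psi$ be the two integral functors given by the Poincar\'e bundle. The sheaf $R^i\Phi(F)$ is supported in $V^i(F)$, which has dimension at most $d_A+m-i$. Hence $\Psi\Phi(F)$ lies in degrees $\le d_A+m$. By \cite{Muk81}, $\Psi\Phi(F)\cong(-1)^*F[-d_A]$.
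\end{proof}

The following notation is used whenever $\pi\colon A\to B$ is a quotient by an abelian subvariety $T$ of dimension $r$. Choose a complement $U\subseteq H^1(A,\cO_A)$ to $\pi^*H^1(B,\cO_B)$, and a generator
\[
\theta\in\textstyle\bigwedge^rU\subseteq H^r(A,\cO_A).
\]
For $C\in D^b_{coh}(A)$ and $L\in\hB$, write $H^i_L(C)\coloneqq H^i(A,C\otimes\pi^*L)$. Cup product $\theta\colon H^i_L(C)\to H^{i+r}_L(C)$ is functorial in $C$.

Since $U\cong H^1(T,\cO_T)$, cup product gives $R\pi_*\cO_A\cong\bigoplus_j\bigwedge^jU\otimes\cO_B[-j]$. On the other hand, $R\pi_*$ kills every element of $\hA\smallsetminus\pi^*\hB$. So for $F\in D^b_{coh}(B)$,
\begin{equation}\label{eq:pullback}
H^m_L(\pi^*F)=\bigoplus_{j=0}^r{\textstyle\bigwedge^j}U\otimes H^{m-j}(B,F\otimes L),\qquad V^m(\pi^*F)=\bigcup_{j=0}^r\pi^*V^{m-j}(F).
\end{equation}
In particular $\gv(\pi^*F)=\gv(F)$. The index is also unchanged under pullback by an isogeny $\phi$, because $V^i(\phi^*F)=\phi^*V^i(F)$.

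\subsection{Generic vanishing for Hodge modules}

We use the following two results.

\begin{theorem}\label{thm:known}
Let $A$ be an abelian variety and $p\in\ZZ$.
\begin{enumerate}
\item If $M\in MHM(A)$, then $\codim V^i(G^pM)\ge|i|$ for all $i$.
\item If $S$ is a simple polarizable real Hodge module on $A$ with $\chi(A,S)>0$, then $\codim V^i(G^pS)>|i|$ for all $i\ne0$.
\end{enumerate}
\end{theorem}

For $i\ge0$, part (1) is \cite[Corollary 9.3]{PS13}. In (2), the complexification of $S$ is simple or a sum of two conjugate simple complex Hodge modules, and \cite[Lemma 15.1]{PPS17} says that $\codim V^i(\gr^F_kS)>i$ for $i>0$ and all $k$. This gives (2) for $i>0$, since $G^pS$ is a complex of sums of such sheaves in degrees $\le0$. In both parts, the case $i<0$ follows by applying the result to the dual module and using Serre duality.

Let $Q\in D^bMHM(A)$. Part (1) and the truncation triangles give
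\begin{equation}\label{eq:upper}
\gv(G^pQ)\le\max\{i\mid G^pH^iQ\ne0\}.
\end{equation}
They also show that for general $L\in\hA$,
\begin{equation}\label{eq:generic}
H^i(A,G^pQ\otimes L)\cong H^0(A,G^pH^iQ\otimes L),\quad\text{of dimension }\chi(G^pH^iQ).
\end{equation}

\subsection{Support loci of direct summands}

The next lemma passes results of Green--Lazarsfeld \cite{GL91} and Simpson \cite{Sim93} to direct summands. The proof of (2) is the $\partial\bar\partial$-argument of \cite{GL91}.

\begin{lemma}\label{lem:GL}
Let $f\colon Y\to A$ be a morphism from a smooth projective variety, and let $P$ be a direct summand of $C=Rf_*\Omega_Y^p$.
\begin{enumerate}
\item Every component of $V^i(P)$ is a torsion translate of an abelian subvariety.
\item Let $L\in\hA$ and $\xi\in H^1(A,\cO_A)$, and put $L_t=L\otimes\exp(t\xi)$. If $H^*(A,P\otimes L_t)=0$ for small $t\ne0$, then cup product with $\xi$ makes $H^*(A,P\otimes L)$ an exact complex.
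\end{enumerate}
\end{lemma}

\begin{proof}
(1) The components of the loci $\{L\mid h^i(C\otimes L)\ge m\}$ are torsion translates of abelian subvarieties \cite{GL91,Sim93,Sch15}. Write $C=P\oplus P'$. Let $Z$ be a component of $V^i(P)$, and let $m,m'$ be the generic values of $h^i(P\otimes L)$ and $h^i(P'\otimes L)$ on $Z$. Take a component $Z'\supseteq Z$ of $\{h^i(C\otimes L)\ge m+m'\}$. For general $L\in Z'$, semicontinuity gives $h^i(P'\otimes L)\le m'$, so $h^i(P\otimes L)\ge m>0$. Thus $Z'=Z$.

(2) The complexes $R\Gamma(A,C\otimes L_t)$ are the fibers of a perfect complex near $t=0$. Its completion $C_R$ over $R=\CC[[t]]$ is a direct sum of shifts of $R$ and of complexes $[R\xrightarrow{t^e}R]$ with $e\ge1$. The coefficient of $t$ in the differential is cup product with $\xi$. The same holds for $P$, for which no summand $R$ occurs by hypothesis. It suffices to show that only $e=1$ occurs in $C_R$. Indeed, this says that $t$ kills the torsion in cohomology, a property which passes to $P$.

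The complex $C_R$ is computed by power series of $(p,\bullet)$-forms with values in the unitary flat bundle $f^*L$. The differential is $\bar\partial+t\eta$, where $\eta$ is the antiholomorphic form representing $f^*\xi$. Suppose that $x_0$ is harmonic and $\eta\wedge x_0$ is $\bar\partial$-exact. The $\partial\bar\partial$-lemma yields, one after another, $\partial$-exact forms $x_1,x_2,\dots$ with $\bar\partial x_{i+1}=-\eta\wedge x_i$. So every class killed by $\xi$ lifts to a cocycle $\sum t^ix_i$. This excludes $e\ge2$.
\end{proof}

\section{Optimal generic vanishing for singular varieties}

\subsection{Hodge numbers of stalks}

For $Q\in D^bMHM(Y)$ and $x\in Y$, let $Q_x$ be the pullback of $Q$ to the point $x$. We first bound the index in terms of the Hodge numbers of these stalks, and then prove a converse.

\begin{proposition}\label{prop:stalks}
Let $f\colon Y\to A$ be a morphism from a projective variety, and let $Q\in D^bMHM(Y)$. Then
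\[
\gv(G^pf_*Q)\le\max\{j+2d_W-d_{f(W)}\}.
\]
The maximum is over the subvarieties $W\subseteq Y$ and the integers $j$ such that $\gr_F^sH^j(Q_x)\ne0$ for general $x\in W$ and some $p-d_W\le s\le p$.
\end{proposition}

\begin{proof}
Stratify $Y$ by smooth irreducible locally closed sets $W^\circ$, with closures $W$. We can arrange that the cohomology sheaves of $Q|_{W^\circ}$ are variations of mixed Hodge structure, and that the fibers of $g=f|_{W^\circ}$ have dimension at most $d_W-d_{f(W)}$. By the open--closed triangles, truncation and the weight filtration, $f_*Q$ is an iterated extension of objects $g_!V[-j]$. Here $V$ is a polarizable variation on a stratum whose fiber at $x$ is a subquotient of $H^j(Q_x)$.

By \cite[4.2.4]{BBD82}, $g_!V[-j]$ has no cohomology modules in degrees above $j+2d_W-d_{f(W)}$. By \eqref{eq:upper}, the index of $G^p(g_!V[-j])$ is at most this number. Now choose a smooth projective compactification $\jmath$ of $W^\circ$ with simple normal crossing boundary, on which $g$ extends to a morphism $\bar g$. Then $G^p(g_!V)=R\bar g_*G^p(\jmath_!V)$. By \eqref{eq:log}, this is zero unless $(W,j)$ is one of the pairs in the statement.
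\end{proof}

The first step in the next proof, isolating the lowest piece of the Hodge filtration, is familiar from the study of local cohomological dimension; see \cite{MP22,Bur26}.

\begin{lemma}\label{lem:converse}
Let $Y$ be a projective variety and $Q\in D^bMHM(Y)$. Suppose that $\cH^iG^kQ=0$ for all $i>m$ and $k\ge p$. Let $\iota\colon Z\to Y$ be the inclusion of a subvariety. Then:
\begin{enumerate}
\item all cohomology modules of $\iota^*\tau_{>m}Q$ have $F_{-p}=0$;
\item $F^{p-d_Z}H^j(Q_y)=0$ for general $y\in Z$ and $j+d_Z>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $F_{-p}H^iQ=0$ for $i>m$. If not, take the largest $i$ with $F_{-p}H^iQ\ne0$, and then the largest $k\ge p$ with $F_{-k}H^iQ\ne0$. We have $G^k\tau_{>i}Q=0$ and $G^kH^iQ=F_{-k}H^iQ$, while $G^k\tau_{<i}Q$ lies in degrees $<i$. Hence $\cH^iG^kQ=F_{-k}H^iQ\ne0$, a contradiction.

By strictness, the objects whose cohomology modules have $F_{-p}=0$ form a triangulated subcategory. We claim that this condition is preserved by $\iota^*$. The question is local, so by iteration it suffices to restrict a single module $M$ to the zero locus of a function $t$. This restriction is the cone of $\mathrm{can}\colon\psi_{t,1}M\to\phi_{t,1}M$ \cite[2.24]{Sai90}. By definition, $F_{-p}\psi_{t,1}M$ and $F_{-p}\phi_{t,1}M$ are subquotients of $F_{-p-1}$ and $F_{-p}$ of the direct image of $M$ under the graph of $t$. Both vanish, and (1) follows.

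Since $\iota^*$ is right exact, $H^{j+d_Z}\iota^*Q\cong H^{j+d_Z}\iota^*\tau_{>m}Q$ for $j+d_Z>m$. On a dense open subset of $Z$, the left side is given by a variation with fibers $H^j(Q_y)$. So (1) implies (2).
\end{proof}

\subsection{Decomposition into blocks}

The aim of this subsection is the following result.

\begin{proposition}\label{prop:decomposition}
If $f\colon Y\to A$ is a morphism from a smooth projective variety, then every indecomposable direct summand of $Rf_*\Omega_Y^p$ is a block.
\end{proposition}

We need two lemmas. For a block $P=\pi^*F\otimes L_0[-k]$, put $Z(P)\coloneqq L_0^{-1}\otimes\pi^*\hB$. By \eqref{eq:pullback} this is $\bigcup_iV^i(P)$, and its codimension is $r=r(P)$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $F\in D^b_{coh}(B)$ is indecomposable, then so is $\pi^*F$.
\item For a block $P$ as above, $\gv(P)=k$ and $V^{k+r}(P)=Z(P)$. If $Z\subseteq V^m(P)$ is a subvariety with $m-\codim Z=k$, then $Z=Z(P)$. If $L_0$ is trivial, then $H_L^{k+r}(P)=\theta H_L^k(P)$ for general $L\in\hB$.
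\item $\DD_AP$ is a block, with $k(\DD_AP)=-k-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $\End(\pi^*F)=\bigoplus_j\bigwedge^jU\otimes\Hom(F,F[-j])$, and the grading by $j$ is multiplicative. The terms with $j>0$ form a nilpotent ideal with quotient $\End(F)$. So $\End(\pi^*F)$ is local, proving (1).

By \eqref{eq:pullback}, a subvariety $Z\subseteq V^m(P)$ lies in $L_0^{-1}\otimes\pi^*V^e(F)$, where $e=m-k-j$ and $0\le j\le r$. Therefore
\[
m-\codim Z\le k+(j-r)+(e-\codim V^e(F))\le k.
\]
Equality forces $j=r$, $e=0$ and $Z=Z(P)$. The rest of (2) follows from \eqref{eq:pullback}, since for general $L$ the cohomology of $F\otimes L$ is nonzero exactly in degree $0$.

Finally $\DD_AP\cong\pi^*\DD_BF\otimes L_0^{-1}[k+r]$, and $V^i(\DD_BF)=-V^{-i}(F)$ by Serre duality.
\end{proof}

The second lemma is the main step. As in \cite{CJ18}, we split off a pullback by using both adjoints of $R\pi_*$. What makes this work in every degree is the control of cup product with $\theta$ given by Lemma~\ref{lem:pseudo}.

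\begin{lemma}\label{lem:splitting}
Let $\varphi\colon M'\to M$ be a morphism between pure objects of weight $0$ in $D^bMHM(A)$. Write $\varphi\colon C'\to C$ also for its image under $G^p$. Fix a quotient $\pi\colon A\to B$ as in \S\ref{sec:index}, and $k\in\ZZ$. Then there are a polarizable Hodge module $N$ on $B$ and a morphism
\[
\sigma\colon C\longrightarrow\pi^*G^pN[-k]\longrightarrow C'
\]
such that, for general $L\in\hB$, we have $\varphi\sigma(x)=x$ for all $x\in\varphi\big(\theta H^k_L(C')\big)\subseteq H_L^{k+r}(C)$.
\end{lemma}

\begin{proof}
Put $N'=H^k\pi_*M'$ and $N=H^{k+r}\pi_*M$; they are pure of weights $k$ and $k+r$. By purity there are morphisms $N'[-k]\to\pi_*M'$ and $\pi_*M\to N[-k-r]$ inducing the identity on $H^k$ and $H^{k+r}$, respectively. Applying $G^p$ gives
\[
\alpha\colon G^pN'[-k]\to R\pi_*C',\qquad\beta\colon R\pi_*C\to G^pN[-k-r].
\]
By \eqref{eq:generic}, for general $L$ these induce isomorphisms
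\begin{equation}\label{eq:alphabeta}
\alpha\colon H^0(B,G^pN'\otimes L)\xrightarrow{\ \cong\ }H^k_L(C'),\qquad
\beta\colon H^{k+r}_L(C)\xrightarrow{\ \cong\ }H^0(B,G^pN\otimes L).
\end{equation}

Regard $\theta$ as a translation invariant $(0,r)$-form. The Dolbeault resolution of the complex underlying $M$ is a complex of filtered analytic $\sD$-modules, and wedge product with $\theta$ is a filtered $\sD$-linear chain map on it. This map induces cup product with $\theta\in H^r(A,\cO_A)$ on $G^pM$, and cup product with $\theta\in H^r(A,\CC)$ on the underlying constructible complex. Composing its direct image with $\pi_*\varphi$ and the two morphisms above, and using GAGA, we get a morphism of filtered $\sD$-modules $u\colon N'\to N$. On $H^0(B,G^pN'\otimes L)$ it acts as $\beta\theta\varphi\alpha=\beta\varphi\theta\alpha$.

Topological cup product underlies a morphism $H^r(A,\QQ)\otimes M\to M[r]$ in $D^bMHM(A)$. To see this, split off $H^r(A,\QQ)[-r]$ from the direct image of $\QQ_A^H$ to a point, use adjunction, and tensor with $M$. Hence $u$ is obtained from a morphism of Hodge modules $H^r(A,\QQ)\otimes N'\to N$ by inserting $\theta\in H^{0,r}(A)$. Lemma~\ref{lem:pseudo} gives a filtered morphism $v\colon N\to N'$ with $uvu=u$.

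Put $F=G^pN$. Since $\omega_{A/B}$ is trivial, $\pi^!\cong\pi^*[r]$. The adjoints of $\beta$ and $\alpha\circ G^p(v)$ are therefore morphisms
\[
\tilde\beta\colon C\to\pi^*F[-k],\qquad\tilde\alpha\colon\pi^*F[-k]\to C',
\]
and we set $\sigma=\tilde\alpha\tilde\beta$.

For general $L$, \eqref{eq:pullback} shows that every element of $H^{k+r}_L(\pi^*F[-k])$ has the form $\theta\pi^*z$ with $z\in H^0(B,F\otimes L)$. The trace $R^r\pi_*\omega_{A/B}\to\cO_B$ is an isomorphism. So we can scale the trivialization of $\omega_{A/B}$ so that the trace sends $\theta\pi^*z$ to $z$. Then for $x\in H_L^{k+r}(C)$ we have $\tilde\beta(x)=\theta\pi^*\beta(x)$, and hence
\[
\sigma(x)=\theta\alpha v\beta(x),\qquad\beta\varphi\sigma(x)=uv\beta(x).
\]
If $x\in\varphi(\theta H_L^k(C'))$, then $x=\varphi\theta\alpha(z')$ for some $z'$ by \eqref{eq:alphabeta}. Thus $\beta(x)=u(z')$ and $\beta\varphi\sigma(x)=uvu(z')=\beta(x)$. As $\beta$ is injective, $\varphi\sigma(x)=x$.
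\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Let $M=f_*\QQ_Y^H$, and let $P$ be an indecomposable summand of $C=G^pM=Rf_*\Omega_Y^p[-p]$. By Lemma~\ref{lem:mukai}, the set $V=\bigcup_iV^i(P)$ is not empty. By Lemma~\ref{lem:GL}(1), a component of $V$ has the form $L_0\otimes\pi^*\hB$ with $L_0$ torsion. Choose an isogeny $A'\to A$ trivializing $L_0$. Replacing $Y$ by $Y\times_AA'$, which may be disconnected, and $P$ by $P\otimes L_0$, we may assume that $L_0$ is trivial.

Let $L\in\hB$ be general. Near $\pi^*L$, the set $V$ coincides with $\pi^*\hB$. By Lemma~\ref{lem:GL}(2), every nonzero $\xi\in U$ therefore acts exactly on the nonzero graded $\bigwedge^*U$-module $H^*_L(P)$. A finite graded module over an exterior algebra with this property is free \cite[Theorem 3.1]{AAH00}. Hence $\theta H_L^k(P)\ne0$ for some $k$.

Apply Lemma~\ref{lem:splitting} with this $k$ and $\varphi=\mathrm{id}$. Only finitely many $k$ can occur, so we may assume that $L$ is general enough for the lemma. The composition $P\to C\xrightarrow{\sigma}C\to P$ is the identity on $\theta H^k_L(P)$. It is not nilpotent, so it is invertible. Thus $P$ is a direct summand of $\pi^*G^pN[-k]$. By Lemma~\ref{lem:blocks}(1) and Krull--Schmidt, $P\cong\pi^*F[-k]$ for an indecomposable summand $F$ of $G^pN$.

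Since $\pi^*\hB\subseteq V$, some $V^i(F)$ equals $\hB$. By Theorem~\ref{thm:known}(1), $i=0$ and $\chi(F)>0$. Decompose $N\otimes\mathbb R$ into simple real Hodge modules. Then $F$ is a summand of $G^pS$ for one of them, say $S$. Every summand of every $G^jN$ has nonnegative Euler characteristic by Theorem~\ref{thm:known}(1), so
\[
\chi(B,S)=\sum_j\chi(G^jS)\ge\chi(F)>0.
\]
Theorem~\ref{thm:known}(2) now gives $\codim V^i(F)>|i|$ for $i\ne0$.
\end{proof}

We also need a version for complexes. Call a bounded complex $(D^\bullet,d)$ in the additive category $D^b_{coh}(A)$ \emph{minimal} if no composition $P\to D^{i-1}\xrightarrow{d}D^i\to P$ with $P\ne0$ is an isomorphism. An isomorphism of this form exhibits $[P\xrightarrow{\cong}P]$ as a direct summand of $D^\bullet$. So the complex $C^\bullet_{\min}$ of the Introduction is minimal.

\begin{proposition}\label{prop:nocancel}
Let $Q^\bullet$ be a bounded complex in the additive category of pure objects of weight $0$ in $D^bMHM(A)$. Let $D^\bullet\ne0$ be a minimal direct summand of $G^pQ^\bullet$ whose terms are sums of blocks. Choose $i$ and a block $P$ of $D^i$ with $i+k(P)$ as large as possible and, subject to this, with $i$ as small as possible. Then for general $L\in Z(P)$, the complex of vector spaces $H^{k(P)+r(P)}(A,D^\bullet\otimes L)$ is not exact in degree $i$.
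\end{proposition}

\begin{proof}
Write $P=\pi^*F\otimes L_0[-k]$. If the isogeny $\phi\colon A'\to A$ trivializes $L_0$, then $D^\bullet\otimes L_0^{-1}$ is a summand of $G^p(\phi_*\phi^*Q^\bullet)=G^pQ^\bullet\otimes\phi_*\cO_{A'}$. So we may assume that $L_0$ is trivial.

By the choice of $P$, the blocks $P'$ of $D^{i+1}$ have $k(P')<k$, and those of $D^{i-1}$ have $k(P')\le k$. Let $L\in\hB$ be general. By Lemma~\ref{lem:blocks}(2), $H_L^{k+r}(D^{i+1})=0$, and only blocks of the form $\pi^*F'[-k]$ contribute to $H_L^{k+r}(D^{i-1})$. Therefore
\[
H_L^{k+r}(D^{i-1})=\theta H^k_L(D^{i-1}).
\]
Take $0\ne x\in H_L^{k+r}(P)$. It is a cocycle; suppose that it is a boundary. Apply Lemma~\ref{lem:splitting} to $Q^{i-1}\to Q^i$, restrict the resulting morphism to $P$, and project to $D^{i-1}$. We obtain $\sigma'\colon P\to D^{i-1}$ with $d\sigma'(x)=x$. Then $P\xrightarrow{\sigma'}D^{i-1}\to D^i\to P$ is not nilpotent, so it is an isomorphism. This contradicts minimality.
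\end{proof}

\subsection{Proof of Main Theorems}

Recall that $G^k(a_*K)=Ra_*E^k[-k]$, and that $H^j((a_*K)_y)=H^j(X_y,K)$ by proper base change.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Condition (1) says that $\gv(G^ka_*K)\le n+m$ for $k\ge p$. It implies (2) by Lemma~\ref{lem:mukai}. Next, (2) implies (3) by Lemma~\ref{lem:converse}(2), applied to $a_*K$. Finally, (3) implies (1) by Proposition~\ref{prop:stalks}, applied to $f=\mathrm{id}_A$, $Q=a_*K$ and each $k\ge p$.

Now let $K=\QQ_X^H$. Let $Z\subseteq a(X)$ be a subvariety, and let $l$ be the dimension of $X_y$ for general $y\in Z$. By \cite[8.2.4]{Del74},
\begin{equation}\label{eq:range}
\gr_F^sH^j(X_y)\ne0\quad\Longrightarrow\quad j-l\le s\le l.
\end{equation}
Moreover $H^{2l}(X_y)$ is nonzero of type $(l,l)$. So (3) fails for $Z$ exactly when $l+d_Z\ge p$ and $2l+d_Z>n+m$. The largest dimension of a subvariety $W\subseteq X$ with $a(W)=Z$ is $l+d_Z$. Hence (3) is equivalent to $m\ge\delta_p(a)$.
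\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mu\colon\tilde X\to X$ be a projective resolution. By the decomposition theorem, $I\DB_X^p$ is a direct summand of $R\mu_*\Omega^p_{\tilde X}$. So (1) and the first claim of (2) follow from Proposition~\ref{prop:decomposition} and Lemma~\ref{lem:blocks}(2).

For $L\in\hA$, the construction of $\DB_X^p$ \cite{DB81,GNPP88} gives a spectral sequence
\[
E_1^{i,j}=H^j(A,C^i\otimes L)\Longrightarrow H^{i+j}(X,\DB_X^p\otimes a^*L).
\]
Its second page can be computed from $C^\bullet_{\min}$, so
\begin{equation}\label{eq:E2}
h^m(X,\DB_X^p\otimes a^*L)\le\sum_i\dim H^i\big(H^{m-i}(A,C^\bullet_{\min}\otimes L)\big).
\end{equation}
We claim that equality holds when $L$ is torsion. If $L$ is trivial, sum over $p$. The left sides add up to $\dim H^m(X,\CC)$, by the degeneration of the Hodge--de Rham spectral sequence for $\DB_X^\bullet$. So do the right sides, because the weight spectral sequence degenerates at $E_2$ and its first differential is a morphism of Hodge structures. For torsion $L$, our spectral sequence is a direct summand of the untwisted one for a finite \'etale cover of $X$. This proves the claim.

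Let $c=\max\{i+k(P)\}$. By \eqref{eq:E2}, $V^m(\DB_X^p)\subseteq\bigcup_iV^{m-i}(C^i_{\min})$, so $\gv(\DB_X^p)\le c$. Conversely, $C^i=G^p(Q^i)[p]$ with $Q^i=(a\varepsilon_i)_*\QQ^H_{X_i}$, so Proposition~\ref{prop:nocancel} applies after a shift. It gives $i$ and $P$ with $i+k(P)=c$ such that the right side of \eqref{eq:E2} is nonzero for $m=c+r(P)$ and general $L\in Z(P)$. Torsion points are dense in $Z(P)$, so $Z(P)\subseteq V^{c+r(P)}(\DB_X^p)$. Thus $\gv(\DB_X^p)=c$.

By Serre duality, \eqref{eq:E2} and its equality case also hold for $\DD_X(\DB_X^p)$ and the complex with terms $\DD_A(C_{\min}^{-i})$. The latter is a minimal summand of the complex with terms $G^{-p}(\bD_AQ^{-i})[-p]$. The same argument and Lemma~\ref{lem:blocks}(3) give $\gv(\DD_X\DB_X^p)=\max\{-i-k(P)-r(P)\}$. Shifting by $-n$ gives the second formula.
\end{proof}

For Theorem~\ref{thmC} we use a nonvanishing criterion. Call a closed subset of $A$ \emph{degenerate} if it is empty, or a finite union of closed sets each invariant under some nonzero abelian subvariety.

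\begin{lemma}\label{lem:positive}
If $M^{p+q}$ has a simple subquotient $S$ such that $\supp G^pS$ is not degenerate, then $\chi(G^pM^{p+q})>0$ and $V^q(E^p)=\hA$.
\end{lemma}

\begin{proof}
Consider the class of objects $Q\in D^bMHM(A)$ such that $G^kS'$ is a sum of blocks for every $k$ and every simple subquotient $S'$ of a cohomology module of $Q$. It is closed under shifts, cones, direct summands, Tate twists and duality. It contains $f_*\QQ_Y^H$ for $Y$ smooth projective, by Proposition~\ref{prop:decomposition} and the decomposition theorem. Hence it contains $a_*\IC_X\QQ^H$.

It also contains $f_*\QQ_Y^H$ for every reduced projective $Y$, by induction on the dimension. Indeed, a resolution is an isomorphism over a dense open subset, whose complements in $Y$ and in the resolution have smaller dimension, and we apply the two open--closed triangles. So $a_*K$ belongs to the class in all three cases.

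Thus $G^pS$ is a sum of blocks. A block with $r>0$ has degenerate support, so one of these blocks has $r=0$. Then $G^pS\otimes L$ has nonzero cohomology for all $L\in\hA$, and $\chi(G^pS)>0$ by \eqref{eq:generic}. The other composition factors contribute nonnegatively, so $\chi(G^pM^{p+q})>0$. Now apply \eqref{eq:generic} to $a_*K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The upper bound is \eqref{eq:upper}. If $\supp G^pM^{p+q}\not\subseteq\Sigma$, the same is true of $\supp G^pS$ for some simple subquotient $S$. Degenerate subsets of $a(X)$ lie in $\Sigma$, so Lemma~\ref{lem:positive} gives $\gv(E^p)\ge q$. When $\Sigma=\emptyset$, the two bounds coincide.

For the last statement, let $K=\QQ_X^H$ and $m=n+\delta_p(a)$. Theorem~\ref{thmA} gives $\gv(\DB_X^p)\le m-p$. Choose $W$ attaining the maximum in the definition of $\delta_p(a)$. Let $\iota\colon Z=a(W)\to A$ be the inclusion, and put $l=d_W-d_Z$. By maximality, $X_y$ has dimension exactly $l$ for general $y\in Z$. We have $m=2l+d_Z$ and $0\le p-l\le d_Z$. Consider the exact sequence
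\[
H^0(\iota^*M^m)\longrightarrow H^m(\iota^*a_*K)\longrightarrow H^m(\iota^*\tau_{>m}a_*K).
\]
The last term has $F_{-p}=0$, by Theorem~\ref{thmA} and Lemma~\ref{lem:converse}(1). Generically on $Z$, the middle term is the variation with fibers $H^{2l}(X_y)$. It has type $(l,l)$, so it equals its own $F_{-p}$. Hence the first map is generically surjective.

Since $H^0(\iota^*M^m)$ is a quotient of $M^m$, the module $M^m$ has a simple subquotient $S$ with support $Z$ which is generically a variation $V$ of type $(l,l)$. Generically, $G^pS$ is a shift of $\Omega_Z^{p-l}\otimes V\ne0$. As $\Sigma=\emptyset$, Lemma~\ref{lem:positive} gives $\gv(\DB_X^p)\ge m-p$.
\end{proof}

For a direct comparison with \eqref{vo1} and \eqref{vo2}, we record some numerical bounds. Put
\[
\lambda_p(X)\coloneqq\max\{k+q-n\mid k\ge p,\ \cH^q(D\DB_X^k)\ne0\}.
\]
Then $0\le\lambda_n(X)\le\dots\le\lambda_0(X)=\lcdef(X)$, where the equality is the characterization of the local cohomological defect in \cite{MP22}. If $X$ is Cohen--Macaulay then $\lambda_n(X)=0$, because $\cH^q\DD_X(\DB_X^0)$ injects into $\cH^q\omega_X^\bullet$ \cite[Theorem 3.3]{KS16}.

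\begin{corollary}\label{cor:numerical}
For $0\le p\le n$:
\begin{enumerate}
\item $\gv(\DB_X^p)\le\max\big\{d_W-p+\min\{p,\,d_W-d_{a(W)}\}\ \big|\ W\subseteq X,\ d_W\ge p\big\}$;
\item $\gv(D\DB_X^p)\le n-p+\delta_s(a)+\lambda_p(X)$;
\item $\gv(D\DB_X^n)\le\max\{n-d_{a(X)},\ d_F(a)+\lambda_n(X)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition~\ref{prop:stalks} to $\mathrm{id}_A$ and $a_*\QQ_X^H$. Let $(Z,j)$ be one of the pairs there, and let $l$ be the general fiber dimension over $Z$. By \eqref{eq:range}, $j\le l+\min\{p,l\}$ and $l+d_Z\ge p$. Take $W$ of dimension $l+d_Z$ with $a(W)=Z$.

For (2) and (3), apply the proposition to $a$ and the complex $K$ belonging to $D\DB_X^p$. Let $(W,j,s)$ be as there. Let $X_\alpha$ be the connected stratum containing the generic point of $W$, and let $d\ge d_W$ be its dimension. The cohomology sheaves of $K$ restrict to variations on $X_\alpha$, so the Hodge numbers of $H^j(K_x)$ are constant on $X_\alpha$. Since $s\ge p-d$, Lemma~\ref{lem:converse}(2) gives $j+d\le n+\lambda_p(X)$. Thus
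\[
j+2d_W-d_{a(W)}\le n+\lambda_p(X)+(2d_W-d_{a(W)}-d).
\]
The term in parentheses is at most $\delta_s(a)$, which proves (2).

Let $p=n$. Since $G^kK=0$ for $k>n$, the same lemma gives $s\le n-d$. As $s\ge n-d_W$, we get $d_W=d$. For a singular stratum, the term in parentheses is then at most $d_F(a)$. For the open stratum, $W=X$ and $j=0$. This proves (3).
\end{proof}

\subsection{Positivity of Euler characteristics of Du Bois complexes}

By a theorem of Ueno \cite{Uen75}, a subvariety of $A$ is of general type if and only if its stabilizer is finite, that is, if and only if it is not degenerate.

\begin{proof}[Proof of Proposition~\ref{propD}]
Over a dense open subset of $a(X)$, the morphism $a$ is finite \'etale. There $M^n$ is a nonzero variation of type $(0,0)$. So $M^n$ has a simple subquotient $S$ with $\supp G^pS=a(X)$ for $0\le p\le n$. Lemma~\ref{lem:positive} gives $V^{n-p}(E^p)=\hA$ and $\chi(G^pM^n)>0$.

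Under the further hypotheses, $K[n]$ is a single mixed Hodge module and $a_*$ is exact. Then $Ra_*E^p=G^pM^n[p-n]$, so $(-1)^{n-p}\chi(E^p)=\chi(G^pM^n)$.
\end{proof}

\begin{corollary}\label{cor:subvariety}
If $X\subseteq A$ is a subvariety, then $\gv(\DB_X^p)=\gv(I\DB_X^p)=\min\{n-p,\kappa(X)\}$ for $0\le p\le n$.
\end{corollary}

\begin{proof}
Let $E$ stand for $\DB$ or $I\DB$. Let $T$ be the identity component of the stabilizer of $X$, of dimension $r$. By \cite{Uen75}, $Y=X/T\subseteq A/T$ is of general type, of dimension $\kappa=\kappa(X)=n-r$. Proposition~\ref{propD} and \eqref{eq:upper} give $\gv(E_Y^k)=\kappa-k$ for $0\le k\le\kappa$.

Under a suitable isogeny $T\times B'\to A$, the preimage of $X$ is $T\times Y'$, where $Y'$ is the preimage of $Y$ under the isogeny $B'\to A/T$. By the K\"unneth formula, the pullback of $E_X^p$ is the direct sum over $j$ of $\binom rj$ copies of the pullback of $E_Y^{p-j}$. By \S\ref{sec:index}, $\gv(E_X^p)=\kappa-\max\{0,p-r\}=\min\{\kappa,n-p\}$.
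\end{proof}

Comparing an abelian subvariety with a smooth subvariety of general type of the same dimension, we see that for $p<n$ the index is not a local invariant of $a$, for any of the three families. One might hope that the only correction comes from Hodge modules pulled back from quotients of $A$. The following example shows that this is false. The configuration of curves is Hirzebruch's \cite{Hir84}, and double covers of this kind were studied in \cite{PRR20}.

\begin{example}\label{ex:surface}
Let $A$ be an abelian surface and $\cL$ an ample line bundle with $(\cL^2)=d$. Let $D\in|\cL^{\otimes2}|$ be a reduced curve whose only singularities are $\nu$ ordinary quadruple points, and let $a\colon X\to A$ be the associated double cover. Blow up these points, with total exceptional divisor $\Gamma$, so that $\Gamma^2=-\nu$. The double cover $\tilde X$ branched along the smooth strict transform $\tilde D\sim2\cL-4\Gamma$ resolves $X$, with one irreducible exceptional curve over each singular point. The formulas for double covers give
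\begin{align*}
\chi(\cO_{\tilde X})&=\tfrac12(\cL-2\Gamma)(\cL-\Gamma)=\tfrac d2-\nu,\\
\chi_{\mathrm{top}}(\tilde X)&=2\nu+\tilde D(\tilde D+\Gamma)=4d-10\nu.
\end{align*}
By the decomposition theorem, $\chi(\IC_X)=4d-11\nu$ and $\chi(I\DB_X^0)=\chi(I\DB_X^2)=\frac d2-\nu$. Therefore
\[
-\chi(I\DB_X^1)=3(d-3\nu).
\]
If $d>3\nu$, then $\gv(I\DB_X^1)=1$ by \eqref{eq:upper} and \eqref{eq:generic}.

Now let $\zeta=e^{\pi i/3}$ and $A=(\CC/\ZZ[\zeta])^2$. Since $\zeta$ and $1-\zeta$ are units, the four curves $x=0$, $y=0$, $y=x$ and $y=\zeta x$ meet only at the origin, and pairwise transversally. Their sum has self-intersection $12$. Its preimage $D$ under multiplication by $2$ is divisible by $2$ in $\Pic(A)$, and has $\nu=16$ and $d=48$. Thus $\chi(I\DB_X^1)=0$.

Write $a_*\IC_X\QQ^H=\QQ_A^H[2]\oplus S$. The module $S$ has strict support $A$ and generic rank one, so it is simple over $\CC$. It is not a twisted pullback from a proper quotient, since $\chi(A,S)=16$. Nevertheless $\chi(G^1S)=0$, so $V^0(G^1S)\ne\hA$. Together with Theorem~\ref{thm:known}(2), this gives $\gv(G^1S)\le-1$. As $Ra_*I\DB_X^1=\Omega_A^1\oplus G^1S[-1]$, we get
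\[
\gv(I\DB_X^1)=0.
\]

On the other hand, take $\cL$ sufficiently ample. A general curve in $|\cL^{\otimes2}|$ with quadruple points at the same $16$ points, and with the same tangent lines, is smooth elsewhere. Its double cover $X'$ has $\gv(I\DB^1_{X'})=1$. An ordinary quadruple point is determined analytically by its tangent lines. So $X\to A$ and $X'\to A$ have the same local models, namely $z^2=1$, $z^2=x$ and, at $16$ points, $z^2=xy(y-x)(y-\zeta x)$.
\end{example}

\end{document}
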